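\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title[Ordered self-similar blowup profiles]{Self-similar blowup profiles of a critical chemotaxis system: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In space dimension $d\ge3$, the parabolic-elliptic Patlak-Keller-Segel system with critical porous medium diffusion has a critical mass $M_c$. Blanchet and Lauren\c cot proved that it has compactly supported self-similar blowing-up solutions of every mass in an interval $(M_c,M_2]$. We give a short and elementary proof of this theorem. Once their central value is normalised, the profiles are pointwise ordered, as a single energy inequality shows. The same argument gives the exact range of masses and the uniqueness of the non-increasing profile with a given mass.
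\end{abstract}

\maketitle

\section{Introduction}

The Patlak-Keller-Segel model \cite{KS70,P53} describes cells of density $\rho$ which diffuse and move up the gradient of a chemical $c$ that they produce. With a diffusion of porous medium type, its parabolic-elliptic version is
\begin{equation}\label{pks}
\partial_t\rho={\rm div}\left(\nabla\rho^m-\rho\,\nabla c\right),\qquad c=E_d\star\rho\,,\qquad (t,x)\in[0,T)\times\RR^d\,,
\end{equation}
where $E_d$ is the fundamental solution of $-\Delta$. In the classical case $d=2$, $m=1$, blowup sets in above the mass $8\pi$ \cite{BDP06}, but no radially symmetric solution of finite mass blows up in an exactly self-similar way \cite{NS08}. For
$$
d\ge3\quad\mbox{ and }\quad m=\frac{2(d-1)}{d}\,,
$$
which we assume throughout, there is again a critical mass $M_c$. Solutions are global if their mass does not exceed $M_c$, and every larger mass carries solutions which blow up in finite time \cite{BCL09}.

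\smallskip

Blanchet and Lauren\c cot \cite{BL12} showed that this blowup can be self-similar, that is, of the form
\begin{equation}\label{ansatz}
\rho(t,x)=\frac1{s(t)^d}\,\Phi\left(\frac{x}{s(t)}\right),\qquad c(t,x)=\frac1{s(t)^{d-2}}\,\Psi\left(\frac{x}{s(t)}\right),
\end{equation}
with $s(t):=[d(T-t)]^{1/d}$ and $T>0$. We work in their class of functions and call $\Phi$ a \emph{profile} if
\begin{equation}\label{class}
\left\{
\begin{array}{l}
\Phi\in\mathcal C(\RR^d)\cap L^1(\RR^d)\,,\quad \Phi^{m-1}\in W^{1,\infty}(\RR^d)\,,\quad\Phi\not\equiv0\,,\\[1mm]
\Phi\mbox{ is non-negative, radially symmetric, and non-increasing,}
\end{array}
\right.
\end{equation}
and if \eqref{ansatz}, with $\Psi=E_d\star\Phi$, solves \eqref{pks} in the sense of distributions. Our purpose is to give a simple proof of the following result.

\begin{theorem}[Self-similar blowing-up solutions of finite mass]\label{th:main}
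There is $M_2\in(M_c,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] Every $M\in(M_c,M_2]$ is the mass of a compactly supported profile $\Phi_M$. The corresponding solution $(\rho_M,c_M)$ to \eqref{pks} satisfies $\|\rho_M(t)\|_1=\|\Phi_M\|_1=M$ for $t\in[0,T)$, and $\|\rho_M(t)\|_\infty\to\infty$ as $t\to T$.
\item[(ii)] There are no other profiles. Thus the mass of a profile lies in $(M_c,M_2]$ and determines the profile.
\end{itemize}
\end{theorem}

Assertion (i) is \cite[Theorem~1]{BL12}. The non-existence above $M_2$ is also obtained in that paper, while uniqueness is conjectured there on numerical grounds. The proof in \cite{BL12} is a shooting argument on the central value $a$ of a solution to $\Delta u+u^p=1$, $p=d/(d-2)$. It uses oscillation arguments of Kwong \cite{Kw89}, a uniqueness theorem of Serrin and Tang \cite{ST00}, a study of the zeroes of $\partial_au$ by Pohozaev-type functions in the manner of \cite{Ta03}, and the asymptotics as $a\to\infty$.

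We need none of these. We fix the central value and vary the constant term instead, so that the equation is $\Delta v+v^p=\e$ with $v(0)=1$. The main observation is that $v$ increases pointwise with $\e$ (Lemma~\ref{le:comp}). Since the mass is invariant under the normalisation, it increases with $\e$ as well. It equals $M_c$ at $\e=0$, and the theorem follows from the intermediate value theorem. Besides Newton's theorem and the basic theory of the Cauchy problem, we only quote the value of $M_c$ from \cite{BCL09}.

The normalisation itself is not new. It appears in \cite{BL12} for the limit $a\to\infty$. For $d=3$ it goes back to the work of Goldreich and Weber \cite{GW80} on collapsing stars, where the admissible values of $\e$ and the masses are computed numerically. Rigorous constructions of these stars are given in \cite{DXY03,FL98,Ma92}; see \cite[Section~2.2]{HJ18} for an account, and \cite{CL26} for an expansion of the mass near $\e=0$. The energy used in Lemma~\ref{le:decr} is classical and is also that of \cite{BL12}. The functional in Lemma~\ref{le:comp} is a relative energy in the spirit of \cite{Da79}, and a non-linear relative of Sonin's function for linear equations \cite[Section~7.31]{Sz75}. We are not aware of an earlier use of it for this problem.

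\section{The profile equation}\label{se:prof}

We put $p:=d/(d-2)=1/(m-1)$ and write $\sigma_d$ for the area of $\mathbb S^{d-1}$. Since $s^{d-1}s'=-1$, the pair \eqref{ansatz} solves \eqref{pks} if and only if $\Psi=E_d\star\Phi$ and
\begin{equation}\label{flux}
{\rm div}\left(\nabla\Phi^m-\Phi\,\nabla\Psi-y\,\Phi\right)=0\quad\mbox{ in }\RR^d\,.
\end{equation}

Let $\Phi$ satisfy \eqref{class}. We write $\Phi(y)=\xi(|y|)^p$, so that $\xi$ is Lipschitz continuous and $\{\xi>0\}=[0,L)$ for some $L\in(0,\infty]$. By Newton's theorem \cite[Theorem~9.7]{LL01}, the vector field in \eqref{flux} is $j(|y|)\,y/|y|$, with
$$
j(r):=\xi(r)^p\left[(p+1)\,\xi'(r)+\frac1{r^{d-1}}\int_0^r\xi(z)^p\,z^{d-1}\dd z-r\right].
$$
If \eqref{flux} holds, then $r^{d-1}j(r)$ is constant, and the constant is zero because $j$ is bounded near $r=0$. Hence $\Phi$ is a profile if and only if
\begin{equation}\label{xi}
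(p+1)\,\xi'(r)=r-\frac1{r^{d-1}}\int_0^r\xi(z)^p\,z^{d-1}\dd z\,,\qquad r\in(0,L)\,.
\end{equation}
The integral is bounded, so the right-hand side is positive for large $r$. As $\xi$ is non-increasing, every profile has $L<\infty$ and $\xi(L)=0$.

We now normalise the central value by setting
\begin{equation}\label{scale}
\xi(r)=a\,v(br)\,,\qquad a:=\xi(0)\,,\qquad b:=\left(\frac{a^{p-1}}{p+1}\right)^{1/2},\qquad R:=bL\,.
\end{equation}
With $\e:=d\,a^{-p}$, equation \eqref{xi} becomes
\begin{equation}\label{int}
v'(r)=\frac{\e r}{d}-\frac1{r^{d-1}}\int_0^rv_+(z)^p\,z^{d-1}\dd z\,,\qquad v(0)=1\,,
\end{equation}
on $(0,R)$, where $v_+:=\max\{v,0\}$. Since $(p-1)d/2=p$, the parameter $a$ drops out of the mass:
\begin{equation}\label{mass}
\int_{B(0,L)}\xi(|y|)^p\dd y=\sigma_d\,(p+1)^{d/2}\int_0^Rv(r)^p\,r^{d-1}\dd r\,.
\end{equation}
All these steps can be reversed. \emph{Profiles therefore correspond one-to-one to the values $\e>0$ for which the solution to \eqref{int} has a first zero $R<\infty$ and is non-increasing on $[0,R]$.} Their mass is given by \eqref{mass}.

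The value $\e=0$ corresponds to the critical mass. Indeed, it is shown in \cite[Section~3]{BCL09} that
\begin{equation}\label{Mc}
M_c=\int_{B(0,1)}\zeta^p\dd x\,,
\end{equation}
where $\zeta$ is the unique positive radial classical solution to the Lane-Emden problem $(p+1)\Delta\zeta+\zeta^p=0$ in $B(0,1)$, $\zeta=0$ on $\partial B(0,1)$. The change of variables \eqref{scale}, with $\xi(|x|)=\zeta(x)$ and $L=1$, turns $\zeta$ into the solution to \eqref{int} with $\e=0$. This solution thus has a first zero $R$, and the right-hand side of \eqref{mass} is then equal to $M_c$.

\section{A comparison principle for the normalised equation}\label{se:ode}

Let $f(v):=v_+^p$ and $F(v):=v_+^{p+1}/(p+1)$. Both functions are convex and of class $\mathcal C^1$ on $\RR$, and $F'=f$. For $\e\ge0$ we denote by $v_\e$ the solution to \eqref{int}, or equivalently to
\begin{equation}\label{ode}
v''+\frac{d-1}{r}\,v'+f(v)=\e\,,\qquad v(0)=1\,,\quad v'(0)=0\,.
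\end{equation}
It is unique and of class $\mathcal C^2$, with $v_\e''(0)=(\e-1)/d$. It is global, because \eqref{int} gives $v_\e(r)\le1+\e r^2/(2d)$ and then a bound on $v_\e'$ on bounded intervals. It depends continuously on $\e$, uniformly on bounded intervals. We define
$$
\NN:=\{\e\ge0\ :\ v_\e\mbox{ vanishes somewhere}\}\,.
$$
For $\e\in\NN$, we let $R(\e)$ be the first zero of $v_\e$ and put
$$
\MM(\e):=\sigma_d\,(p+1)^{d/2}\int_0^{R(\e)}v_\e(r)^p\,r^{d-1}\dd r\,.
$$
We saw in Section~\ref{se:prof} that $0\in\NN$ and $\MM(0)=M_c$.

We first check that a solution which vanishes decreases down to its first zero, and we bound that zero.

\begin{lemma}\label{le:decr}
If $\e\in\NN$, then $\e\le1/(p+1)$, $v_\e'<0$ in $(0,R(\e))$, and $\e R(\e)^2\le8d$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:decr}]
Write $v=v_\e$ and $R=R(\e)$. The energy $|v'|^2/2+F(v)-\e v$ has derivative $-(d-1)|v'|^2/r\le0$ and is non-negative at $R$. Hence
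\begin{equation}\label{energy}
\frac{|v'|^2}{2}\ge v\left(\e-\frac{v^p}{p+1}\right)\quad\mbox{ in }[0,R]\,.
\end{equation}
At a critical point of $v$ in $[0,R)$ we thus have $v^p\ge(p+1)\e$ and $v>0$, whence $v^p>\e$ and $v''<0$. At $r=0$, this gives $\e\le1/(p+1)$ and $v'<0$ for small $r>0$. It also prevents $v'$ from having a first zero in $(0,R)$, since $v''\ge0$ at such a point.

For the last bound we may assume $\e>0$. As $2\e<1$, there is $r_1\in(0,R)$ with $v(r_1)^p=2\e$. In $(0,r_1)$, \eqref{int} gives $v'\le-\e r/d$, so that $r_1\le\sqrt{2d/\e}$. In $(r_1,R)$, \eqref{energy} gives $|v'|^2\ge2\e v/(d-1)$. Thus $(\sqrt v)'\le-\sqrt{\e/(2d)}$ there, so that $R-r_1\le\sqrt{2d/\e}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{le:comp}
If $\e\in\NN$ and $0\le\eta<\e$, then $v_\eta<v_\e$ in $(0,R(\e)]$. In particular, $\eta\in\NN$, $R(\eta)<R(\e)$, and $\MM(\eta)<\MM(\e)$.
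\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:comp}]
Put $v:=v_\e$, $w:=v_\eta$, and $D:=w-v$. Then $D(0)=D'(0)=0$ and
\begin{equation}\label{diff}
D''+f(w)-f(v)+\e-\eta=-\frac{d-1}{r}\,D'\,.
\end{equation}
Consider
$$
H:=\frac{|D'|^2}{2}+\big[F(w)-F(v)-f(v)\,D\big]+(\e-\eta)\,D\,.
$$
The derivative of the bracket is $(f(w)-f(v))\,w'-f'(v)\,v'D$. Writing $w'=D'+v'$ and using \eqref{diff}, we find
$$
H'=-\frac{d-1}{r}\,|D'|^2+v'\,\big[f(w)-f(v)-f'(v)\,D\big]\,.
$$
The last bracket is non-negative because $f$ is convex, and $v'\le0$ in $[0,R(\e)]$ by Lemma~\ref{le:decr}. Therefore $H'\le0$ in $(0,R(\e)]$. Moreover $H'<0$ for small $r>0$, since $D''(0)=(\eta-\e)/d\ne0$. As $H(0)=0$, we get $H<0$ in $(0,R(\e)]$. The first two terms of $H$ are non-negative, $F$ being convex, and so $D<0$ in $(0,R(\e)]$.

It follows that $v_\eta(R(\e))<0$, whence $\eta\in\NN$ and $R(\eta)<R(\e)$. Finally, $0<v_\eta<v_\e$ in $(0,R(\eta))$, which gives $\MM(\eta)<\MM(\e)$.
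\end{proof}

We can now describe $\NN$ and $\MM$ completely.

\begin{proposition}\label{pr:mass}
There is $\e_c>0$ such that $\NN=[0,\e_c]$, and $\MM$ is continuous and strictly increasing on $[0,\e_c]$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:mass}]
By \eqref{int}, $v_0'<0$ in $(0,\infty)$, so $v_0$ is negative beyond $R(0)$. Hence $v_\e$ also takes negative values for small $\e>0$, and $\e_c:=\sup\NN$ is positive. It is finite by Lemma~\ref{le:decr}. If $\e_n\in\NN$ tends to $\e_c$, then $(R(\e_n))$ is bounded by Lemma~\ref{le:decr}, and any of its cluster points is a zero of $v_{\e_c}$. Thus $\e_c\in\NN$. Lemma~\ref{le:comp} now shows that $\NN=[0,\e_c]$, that $\MM$ is strictly increasing, and that $R(\e)\le R(\e_c)$ for $\e\in\NN$.

By Lemma~\ref{le:decr}, the minimum of $f(v_\e)$ over $[0,r]$ is $v_\e(r)^p$ if $r\le R(\e)$, and is zero otherwise. Consequently,
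$$
\MM(\e)=\sigma_d\,(p+1)^{d/2}\int_0^{R(\e_c)}\Big(\min_{[0,r]}f(v_\e)\Big)\,r^{d-1}\dd r\,.
$$
This is continuous in $\e$, because $\e\mapsto v_\e$ is continuous with values in $\mathcal C([0,R(\e_c)])$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

By Section~\ref{se:prof}, Lemma~\ref{le:decr}, and Proposition~\ref{pr:mass}, the profiles are exactly the functions
$$
\Phi^\e(y):=\left\{
\begin{array}{ll}
\displaystyle\frac d\e\,v_\e(b_\e|y|)^p&\mbox{ if }b_\e|y|\le R(\e)\,,\\[2mm]
0&\mbox{ otherwise,}
\end{array}
\right.
\qquad b_\e:=\frac{(d/\e)^{1/d}}{\sqrt{p+1}}\,,
$$
with $\e\in(0,\e_c]$. They are compactly supported, and $\|\Phi^\e\|_1=\MM(\e)$ by \eqref{mass}. Set $M_2:=\MM(\e_c)$. Since $\MM(0)=M_c$, Proposition~\ref{pr:mass} shows that $M_c<M_2<\infty$ and that $\MM$ is a bijection from $(0,\e_c]$ onto $(M_c,M_2]$. Each $M\in(M_c,M_2]$ is therefore the mass of exactly one profile $\Phi_M=\Phi^\e$, and no other mass occurs. Finally, \eqref{ansatz} gives
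$$
\|\rho_M(t)\|_1=M\quad\mbox{ and }\quad\|\rho_M(t)\|_\infty=\frac1{\e\,(T-t)}\,,\qquad t\in[0,T)\,,
$$
which completes the proof.\qed

\section{Discussion}

The origin of Lemma~\ref{le:comp} is easiest to see on its linearisation. The variation $\vartheta=\partial_\e v_\e$ solves
$$
\vartheta''+\frac{d-1}{r}\,\vartheta'+q\,\vartheta=1\,,\qquad\vartheta(0)=\vartheta'(0)=0\,,
$$
and $q=p\,v_\e^{p-1}$ decreases on $(0,R(\e))$. This is a damped oscillator which starts from rest, is pushed by a constant force, and has a weakening spring. Its energy $(|\vartheta'|^2+q\vartheta^2)/2-\vartheta$ decreases from zero, so it cannot return to $\vartheta=0$. The variation with respect to the central value, on the other hand, changes sign \cite{BL12}, which is why that parameter is harder to work with.

In the notation of \cite{BL12}, $u(r,a)=a\,v_\e(a^{(p-1)/2}r)$ with $\e=a^{-p}$, up to the first zero. (This $a$ differs from the one in \eqref{scale} by a constant factor.) Lemma~\ref{le:comp} thus shows that both the mass and the rescaled radius $a^{(p-1)/2}R(a)$ of that paper are decreasing functions of $a$, as was observed there numerically. Our argument relies on the monotonicity of the profile in $|y|$. It does not address the two other questions raised in \cite{BL12}, namely the stability of these solutions and the existence of self-similar solutions with a disconnected support.

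\end{document}
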